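# Sum rules for exotic baryon resonances in the Skyrme model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large $N_c$ the exotic baryon $\Theta^+$ is a pole of the kaon–Skyrmion scattering amplitude. Its width is known analytically only when the resonance is made artificially narrow. We show that the known width formula is the one-pole truncation of an exact sum rule, which we derive for any strength of the Wess–Zumino term and any kaon mass. In the chiral limit the sum rule gives an explicit lower bound on the weighted sum of exotic widths, for couplings up to realistic values. We also prove that the Skyrme model has exotic poles for every kaon mass and almost every coupling. For solitons of finite range we prove, at all couplings, that the $\Lambda$ bound state forces an exotic state in an explicit region of the energy plane.

## 1. How much is known about the exotic pole

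In the picture of Skyrme and Witten [1], baryons are solitons of the chiral field. Rotating the soliton rigidly in flavour space produces, after the octet and the decuplet, an exotic antidecuplet, whose lightest member $\Theta^+$ was predicted to be narrow [2].

Cohen [3] objected that the rigid rotator is not justified for exotic states. At large $N_c$ one should solve the linear kaon–Skyrmion problem of Callan and Klebanov [4]. Itzhaki *et al.* [5] did so and saw no resonance in the phase shift. Walliser and Weigel [6] found one after subtracting a background, a step disputed in [3].

Diakonov and Petrov [7] replaced this discussion by a sharp question: does the amplitude have a pole? They found one numerically. They also multiplied the Wess–Zumino term by a factor $\gamma$ and showed that, for massless kaons and to leading order in $\gamma$, the pole $\omega=\Delta-i\Gamma/2$ is the rotational mode, with

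$$\Gamma=\frac{8\pi F_\pi^2r_0^4}{\gamma N_c}\,\Delta^3 .\tag{1}$$

Here $r_0^2/r^2$ is the tail of the soliton profile. They gave a similar formula for $m_K\ne0$, and argued that the pole cannot disappear as the parameters vary.

Two things are missing. Eq. (1) requires $\Gamma\ll\Delta$, which fails at realistic parameters. Continuity is also not a proof, since a pole may escape to infinity or through the cut produced by the pion tail.

We address both points without expanding in $\gamma$. Section 4 gives the exact form of Eq. (1). Sections 5 and 6 prove the existence of exotic poles in the Skyrme model itself. Section 7 locates such a pole when the soliton has finite range.

Several tools are borrowed. The use of causality to constrain poles goes back to van Kampen and Wigner [8], and threshold conditions on poles appear in [9]. The interlacing of bound and virtual states is known for the Schrödinger equation [10]. Section 6 adapts a method of Christiansen [11]. That $\Lambda$ and $\Theta^+$ should be linked by analyticity was remarked in [7].

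## 2. Kaon waves in the field of the Skyrmion

### 2.1 The radial equation

We take $m_\pi=0$, measure lengths in units of $1/(eF_\pi)$, and put

$$\mu=\frac{m_K}{eF_\pi},\qquad g=\gamma N_ce^2>0 .$$

The profile obeys

$$(r^2+2\sin^2P)P''+2rP'+\sin2P\,\Big(P'^2-1-\frac{\sin^2P}{r^2}\Big)=0 .\tag{2}$$

It is smooth, decreases from $P(0)=\pi$, and behaves as $C/r^2$ at infinity [12]. The known value is $C=2.1596$ [13]. Our only numerical input is $2.159\le C\le2.160$, which is needed just for the explicit constants.

The $p$-wave kaon with the quantum numbers of $\Theta^+$ satisfies [4,5]

$$\frac1{r^2}(r^2K\eta')'+(\omega^2A-2\omega\lambda-\mu^2-V)\eta=0,\tag{3}$$

$$K=1+\frac{\sin^2P}{2r^2},\quad A=K+\frac{P'^2}{4},\quad \lambda=-\frac{gP'\sin^2P}{8\pi^2r^2},\quad V=\frac{(r^2Kz')'}{r^2z}.$$

Here $z=\sin(P/2)$ is the rotational zero mode. Positive and negative $\omega$ correspond to strangeness $+1$ and $-1$. The winding number fixes

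$$\int_0^\infty\lambda z^2r^2dr=\frac{g}{32\pi}.\tag{4}$$

For a regular solution $\eta=z\psi$, integration by parts gives

$$r^2Kz^2\bar\psi\psi'\Big|_{R}=\int_0^R r^2z^2\Big[K|\psi'|^2+(\mu^2+2\omega\lambda-\omega^2A)|\psi|^2\Big]dr .\tag{5}$$

For a bound state the left side vanishes as $R\to\infty$. Its frequency $\omega\neq0$ is therefore real, and $\int(\omega A-\lambda)|\eta|^2r^2dr$ has the sign of $\omega$.

Finally, put $u=r\sqrt K\eta$, $u_0=r\sqrt Kz$ and $k^2=\omega^2-\mu^2$. Then

$$u''=\Big(\frac2{r^2}+U-k^2\Big)u,\qquad U=U_0+\frac{2\omega\lambda-\omega^2(A-K)-\mu^2(K-1)}{K},\tag{6}$$

where $U_0=u_0''/u_0-2/r^2$.

### 2.2 The pion tail at complex distances

Let $\xi=r^{-2}$, $Y=-rP'$, $Z=r^2P''$, $s=\sin P$, $c=\cos P$. Eq. (2) reads

$$Z-2Y-2P=(\sin2P-2P)-\xi\big[2s^2Z+(Y^2-s^2)\sin2P\big].\tag{7}$$

We solve it by a series $P=C\xi+\sum_{n\ge3}p_n\xi^n$. The left side multiplies $p_n$ by $4n^2-2n-2$, while the right side involves only lower coefficients.

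Use the submultiplicative norm $\|\sum a_n\xi^n\|=\sum|a_n|(0.16)^n$, and suppose that a partial sum satisfies

$$\|P\|\le0.352,\qquad\|Y\|\le0.735,\qquad\|Z\|\le2.42 .\tag{8}$$

Then $\|s^2\|\le0.12911$ and $\|\sin2P\|\le0.76362$. The two terms on the right of (7) start at $\xi^3$ and $\xi^4$, and have norms below $0.06$ and $0.182$. For the next partial sum, $(\|P\|,\|Y\|,\|Z\|)$ is therefore at most

$$0.3456\,(1,2,6)+\tfrac{0.06}{28}(1,6,42)+\tfrac{0.182}{54}(1,8,72)<(0.352,\,0.732,\,2.41).$$

By induction the series converges for $|r|\ge5/2$ and obeys (8). It equals the profile, because a decaying solution of (2) is determined by $C$. Thus $U$ is single-valued and analytic outside this circle, and $U(\omega,-r)=U(-\omega,r)$.

Using (2) in the definition of $U_0$, we obtain

$$\begin{aligned}r^2U_0={}&\Big[c(1+c)-2-\tfrac14Y^2\Big]+\frac{\xi}{2K}\Big[s^2c(1+c)-\tfrac12Zs(3+c)-Y^2(s^2+c)\Big]\\&+\frac{\xi}{2K^2}\Big[s^2+Y\sin2P-\tfrac18\xi Y^2\sin^22P\Big]\\={}&-\tfrac52C^2\xi^2-\tfrac92C^2\xi^3+O(\xi^4).\end{aligned}$$

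To bound the remainder, form the majorant series. That is, take absolute values of all coefficients, replace $\sin,\cos$ by $\sinh,\cosh$, and use $\|1/K\|\le1.01044$.

At $\xi=0.16$ the three terms of the majorant are at most $0.3268$, $0.2177$ and $0.0570$. Its first two orders are $\frac52C^2\xi^2+\frac{23}2C^2\xi^3\ge0.5178$. The remainder is hence below $0.085\,(|\xi|/0.16)^4$.

Eq. (8) also gives $|(A-K)/K|\le5.34|r|^{-6}$ and $|2\lambda/K|\le0.594\,g|r|^{-9}$. Consequently $|U|\le M|r|^{-6}$ for $|r|\ge R\ge5/2$, where for $\mu=0$ and $g\le55$ one may take

$$M=11.67+\frac{21}{R^2}+\frac{130}{R^4}+5.34|\omega|^2+\frac{32.7|\omega|}{R^3}.\tag{9}$$

## 3. The scattering amplitude at complex energies

### 3.1 Jost function and Stokes multiplier

The free outgoing wave is $h(k)=(1/r-ik)e^{ikr}$. Infinity is an irregular singular point of rank one of (6). There is therefore a unique solution $f(k)$ asymptotic to $h(k)$ for $-\pi<\arg(kr)<2\pi$ [14]. It is entire in $g$ and analytic in $\omega$ and $\ln k$.

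Let $\varphi$ be the regular solution with $\varphi'(0)=u_0'(0)$, and write $\{f,\varphi\}=f\varphi'-f'\varphi$. Define

$$F(\omega,k)=\{f(k),\varphi\},\qquad S=e^{2i\delta}=\frac{F(\omega,ke^{i\pi})}{F(\omega,k)},\qquad T=\frac1S .$$

For real $\omega$ and $k>0$ we have $F\neq0$ and $|S|=1$. Zeros of $F$ with $0<\arg k<\pi$ are bound states. Zeros with $-\pi<\arg k<0$ are second-sheet poles, and we denote them by $\omega_n=\Delta_n-i\Gamma_n/2$. The **exotic resonances** are those with $\Delta_n,\Gamma_n>0$; they adjoin the physical axis of strangeness $+1$.

At a bound state $k=i\kappa$, the identities $\{f(k),f(ke^{i\pi})\}=-2ik^3$ and $\partial_\omega F=\int f\varphi\,\partial_\omega(U-k^2)dr$ give

$$\operatorname{Res}S=\kappa^3G,\qquad \frac1G=\int_0^\infty(\lambda-\omega A)\eta^2r^2dr .\tag{10}$$

Here $\eta$ is normalized to $(1+\kappa r)e^{-\kappa r}/r^2$ at infinity. By (5), $G>0$ for strangeness $-1$. For the $\Lambda$, the constant $G$ measures the squared $\Lambda KN$ coupling.

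The tail makes $f$ multivalued in $k$. The solutions $f(ke^{\pm i\pi})$ have the same growing asymptotics in the sector where $f(k)$ decays, so

$$f(ke^{-i\pi})=f(ke^{i\pi})+\sigma(\omega,k)f(k).\tag{11}$$

The Stokes multiplier $\sigma$ depends only on the tail. The symmetry of $U$ gives $\sigma(\omega,k)=\sigma(-\omega,ke^{i\pi})$.

Write $S_\pm(k)$ and $\sigma_\pm(k)$ for the values at $k>0$, $\omega=\pm\sqrt{k^2+\mu^2}$. On the two boundaries of the second sheet, (11) yields

$$|T|=1\quad(\arg k=0),\qquad T=S_\pm+\sigma_\pm\quad(\arg k=-\pi).\tag{12}$$

### 3.2 A bound on the multiplier

Take $k>0$, $R\ge5/2$ and $\rho=kR>1$. Follow $f(ke^{-i\pi})$ along the line $r=x+iR$. By variation of constants, write it as $\alpha h(-k)+\beta h(k)$. The pair $(\alpha,\beta)$ runs from $(1,0)$ at $x=-\infty$ to $(1,\sigma)$ at $x=+\infty$.

On this line

$$|h(-k)|=ke^{\rho}n,\qquad|h(k)|\le\nu ke^{-\rho}n,\qquad n^2=\frac{x^2+(R-1/k)^2}{x^2+R^2},\qquad\nu=\frac{\rho+1}{\rho-1}.$$

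Put $b=e^{-2\rho}|\beta|$ and $N=|\alpha|+\nu b$. The equations for $\alpha$ and $\beta$ give $|\alpha|'\le\nu qN$ and $b'\le qN$, with $q=|U|n^2/2k$. Integrating, and using $|U|\le M|r|^{-6}$, we find

$$|\sigma|\le e^{2\rho}\,\frac{e^{2\nu E}-1}{2\nu},\qquad E=\frac{\pi M}{32kR^5}\Big[1+5\Big(1-\frac1\rho\Big)^2\Big].\tag{13}$$

As $k\to0$ choose $R=2/k$, so that $E=O(k^4)$. The first iteration then dominates, and so does the term $-C^2(5+3\mu^2)/2r^6$ in $U$. Taking the residue at $r=0$ gives

$$|\sigma_\pm|=\frac{2\pi}{35}C^2(5+3\mu^2)k^4\,(1+o(1)).\tag{14}$$

### 3.3 Low energies

Let $k\to0$ with $\arg k$ bounded, and put $r_1=1/|k|$. For $|r|\ge r_1$ the potential is a perturbation of relative size $|k|^4$. Hence at $r_1$ we have $f-h=O(k^5)$ and $f'-h'=O(k^6)$.

For $5/2\le r\le r'\le r_1$ the free Green function is $O(r'^2/r)$, while $U=O(r'^{-6})$. The Volterra equation integrated inwards from $r_1$ thus has an integrable kernel, with either weight $1/r$ or $r^2$. Also $h(k)-h(-k)=\frac{2i}3k^3r^2(1+O(k^2r^2))$. Dominated convergence gives $|f|\le{\rm const}/r$ and

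$$f(k)\to f_0,\qquad\frac{f(k)-f(ke^{i\pi})}{k^3}\to\frac{2i}3v,$$

together with the derivatives. Here $f_0\sim1/r$ and $v\sim r^2$ solve the threshold equation.

For $\mu>0$ it follows that $T=1+O(k^3)$, unless a bound state sits exactly at a threshold. We exclude such parameters in Sections 4 and 7.

For $\mu=0$ and $k=\pm\omega$ we have $f_0=2u_0/C$. Integrate the derivative of $\{u_0,\varphi\}$ from $0$ to $5/2$, and that of $\{f,u_0\}$ from $5/2$ to $r_1$, where this Wronskian is $O(k^3)$. With (4), the result is

$$F=\frac2C\int_0^\infty2\omega\lambda z^2r^2dr+o(\omega)=\frac{g\,\omega}{8\pi C}+o(\omega).$$

Since $\{v,u_0\}=-3C/2$, we obtain at every coupling

$$T=1-iW_0\,\omega^2+o(\omega^2),\qquad W_0=\frac{8\pi C^2}{g}.\tag{15}$$

In physical units $W_0=8\pi F_\pi^2r_0^4/(\gamma N_c)$, the coefficient in Eq. (1).

### 3.4 High energies

For large $|\omega|$ and bounded $\arg k$, integrate (6) inwards along the ray $kr>0$, then along an arc of $|r|=5/2$, then to the origin. Gronwall's inequality for $(u,u'/|\omega|)$ bounds the data of $f$, and hence $F$ and $\sigma$, by

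$$\exp\big(a|\omega|+a'(1+|g|)\big),\tag{16}$$

with $a,a'$ independent of $g$. For real $\omega$ and $k>0$, expressing $\varphi'(0)$ through the two Jost solutions gives $|F|\ge e^{-{\rm const}|\omega|}$.

The subharmonic functions $t^{-1}\ln|F(t\omega)|$ are therefore locally bounded above and have no subsequence tending to $-\infty$. Such a family is locally bounded in $L^1$, and so are its Laplacians as measures [15]. In the region $t<|\omega|<2t$ of any fixed sector, $F$ thus has $O(t)$ zeros, and the area integral of $|\ln|F||$ is $O(t^3)$.

## 4. Exact sum rules for the widths

Let $w$ be harmonic on the second sheet, zero on its boundary, and $O(|\omega|^{-2})$ at infinity. Green's formula, used as in Carleman's theorem [16], gives

$$\sum_{\text{zeros of }T}w-\sum_{\text{poles of }T}w=\frac1{2\pi}\int_{\rm boundary}\ln|T|\,\partial_nw\,|d\omega|+\text{threshold terms},\tag{17}$$

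with $\partial_n$ the inward derivative. There is no contribution from infinity. Indeed, a smooth cutoff of $w$ at radius $t$ has Laplacian $O(t^{-4})$, so by Section 3.4 it produces an error $O(1/t)$. The count of zeros shows that the sum converges absolutely.

**Massless kaons.** The sheet is the lower half-plane with $k=\omega$, and $T$ has no poles there by (5). Take

$$w=\operatorname{Im}\omega^{-2}=\frac{\Delta\,\Gamma}{|\omega|^4}.$$

On a small semicircle $\omega=\epsilon e^{-i\theta}$ we have $w=\epsilon^{-2}\sin2\theta$. By (15), $\ln|T|=-W_0\epsilon^2\sin2\theta+o(\epsilon^2)$. The threshold term is therefore $\frac1{2\pi}\int_0^\pi4W_0\sin^22\theta\,d\theta=W_0$.

At $\omega=-k$ we have $\partial_nw=-2/k^3$. Using (12), we arrive at the main result: **for every $g>0$,**

$$\boxed{\ \sum_n\frac{\Delta_n\Gamma_n}{(\Delta_n^2+\Gamma_n^2/4)^2}=W_0-\frac1\pi\int_0^\infty\frac{dk}{k^3}\,\ln|S_-+\sigma_-|\ }\tag{18}$$

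The integral converges at $k=0$ by (14).

**Massive kaons.** The sheet is the $\omega$ plane cut along the real rays $|\omega|\ge\mu$. On it $k=-i\kappa$, with $\kappa=\sqrt{\mu^2-\omega^2}$ and $\operatorname{Re}\kappa>0$. The poles of $T$ are the bound states $\omega_b$.

Take $w=\operatorname{Re}(\omega/\kappa)$. Its normal derivative is $\pm\mu^2/k^3$ on the right and left cuts. The threshold terms vanish, because $w=O(1/k)$ and $\ln T=O(k^3)$. Hence, **for every $g>0$ and $\mu>0$,**

$$\boxed{\ \sum_n\operatorname{Re}\frac{\omega_n}{\kappa_n}-\sum_b\frac{\omega_b}{\kappa_b}=\frac{\mu^2}{2\pi}\int_\mu^\infty\frac{d\omega}{k^3}\,\ln\left|\frac{S_++\sigma_+}{S_-+\sigma_-}\right|\ }\tag{19}$$

The formulas of [7] are truncations of these identities. One narrow pole in (18), with the integral dropped, gives exactly Eq. (1).

In (19), a narrow pole and its mirror image contribute $\mu^2\Gamma/k^3$. A weakly coupled $\Lambda$ and the adjacent zero of $S$ contribute $-\mu^2G$. Keeping only these gives $\Gamma=Gk^3$, which is the massive formula of [7] when (10) is evaluated with $\eta\propto z$.

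## 5. How much exotic strength the pion tail can remove

Eq. (18) has two useful features. Poles with $\Delta_n<0$ enter with a negative sign. Moreover $|S_-+\sigma_-|\le1+|\sigma_-|$, which involves nothing from the core of the soliton. We now bound this quantity for $\mu=0$ and $g\le55$.

For $k\le0.8$ take $R=2/k$, so that $\nu=3$, and put $y=k^2\le0.64$. Eqs. (9) and (13) give

$$E\le0.006903\,y^2(11.67+10.6y+12.3y^2)\le0.0665 .$$

The function $(e^{6E}-1)/6E$ is then at most $1+0.56y^2$; by monotonicity it suffices to check $y=0.64$. Therefore

$$\frac{|\sigma|}{y^2}\le(4.4+4y+4.64y^2)(1+0.56y^2)\le4.4+4y+8.54y^2+2.6y^4 .$$

Since $0.85-4y+5.24y^2>0$, this is less than $5.25+13.78y^2+24y^4\le(e^{5.25y^2}-1)/y^2$. Thus

$$\ln(1+|\sigma|)\le5.25\,k^4\qquad(k\le0.8).\tag{20}$$

For $k\ge0.8$ take $R=5/2$, so that $\nu\le3$. Now

$$E\le0.0010054\Big(5.34k+2.1+\frac{18.36}k\Big)\Big(6-\frac4k+\frac{0.8}{k^2}\Big).$$

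The product of the brackets is at most $32.04k-8.76+106.04/k-53.4/k^2\le32.04k+43.9$. Hence $6E\le0.194k+0.266$. With $x=k-0.8$,

$$e^{-5k}(1+|\sigma|)\le0.254e^{0.194x}-0.148\le e^{-2.08+0.4x}.$$

The last inequality holds at $x=0$, and it holds between the derivatives for all $x\ge0$. Thus

$$\ln(1+|\sigma|)\le5.4k-2.4\qquad(k\ge0.8).\tag{21}$$

By (20) and (21), the integral term in (18) is at most $(1.68+4.875)/\pi<2.09$. On the other hand $W_0>117.1/g$. We conclude that **for massless kaons and $0<\gamma N_ce^2\le55$ the Skyrme model has an exotic resonance, and**

$$\sum_{\Delta_n>0}\frac{\Delta_n\Gamma_n}{(\Delta_n^2+\Gamma_n^2/4)^2}\ \ge\ \frac{8\pi F_\pi^2r_0^4}{\gamma N_c}\Big(1-\frac{\gamma N_ce^2}{56}\Big)\tag{22}$$

in physical units. At full Wess–Zumino strength and $N_c=3$ this covers $e\le4.28$, which includes the value $e=4.25$ adopted in [6]. For the value $e=5.45$ of [7] it covers $\gamma\le0.61$.

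## 6. Exotic poles at arbitrary coupling and kaon mass

For larger $g$, or for massive kaons, a different argument is available. It uses the fact that the Skyrme term slows the kaon down, since $A>K$.

Fix $\mu\ge0$. For large $|\omega|$ put $k(\omega)=\omega\sqrt{1-\mu^2/\omega^2}$, and write $F_g(\omega)=F(\omega,k(\omega))$. For real $g$, the Liouville–Green approximation [14] gives in the upper half-plane

$$\ln|F_g|=L\operatorname{Im}\omega+o(|\omega|),\qquad L=\int_0^\infty\Big(\sqrt{A/K}-1\Big)dr>0 .\tag{23}$$

For complex $g$ define

$$H(g)=\limsup_{t\to\infty}\,t^{-1}\ln|F_g(te^{-i\pi/2})| .$$

Suppose that at some real $g$ there are only finitely many exotic resonances. Then $F_g$ has no large zeros for $-\pi/2<\arg\omega<\pi$. Every $L^1_{\rm loc}$ limit of $t^{-1}\ln|F_g(t\omega)|$ is harmonic in that sector, so by (23) it equals $L\operatorname{Im}\omega$ there. Being subharmonic in a wider sector, it takes the value $-L$ at the boundary point $-i$. Hartogs' lemma [15] then gives $H(g)\le-L$.

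Next regard $t^{-1}\ln|F_g|$ as a family of subharmonic functions of $g$. By the Brelot–Cartan theorem [15], $H$ has a majorant, subharmonic or identically $-\infty$, which coincides with it outside a set of zero capacity. By (16) this majorant is bounded above on the whole plane, so it is constant.

Assume now that the real couplings with finitely many exotic resonances form a set of positive capacity. The constant is then at most $-L$, and $H(g)\le-L$ for all $g$. We show that this is impossible.

Fix a real $g>0$ and set $\Sigma(\omega)=\sigma(\omega,k(\omega)e^{i\pi})$. At $\omega=-it$, Eq. (11) reads

$$\Sigma(-it)\,F(-it,|k|e^{i\pi/2})=F(-it,|k|e^{-i\pi/2})-F(-it,|k|e^{3i\pi/2}).$$

The first term on the right is $F_g(te^{-i\pi/2})$. By complex conjugation and the symmetry $(\omega,g)\to(-\omega,-g)$, the second has modulus $|F_{-g}(te^{-i\pi/2})|$. The function $F$ on the left equals $F_{-g}(it)$ and grows as $e^{Lt+o(t)}$. Hence

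$$|\Sigma(-it)|\le e^{-2Lt+o(t)} .$$

By the symmetry of $\sigma$ and by (16), $\Sigma$ is even, analytic for large $|\omega|$, and of exponential type. A function of this kind that decays exponentially along both halves of a line vanishes identically [16]. But $\Sigma=\sigma_-$ for real $\omega>\mu$, and $\sigma_-\ne0$ near threshold by (14). This is a contradiction.

Thus, **for every kaon mass, the Skyrme model has infinitely many exotic resonances at every $g>0$ outside a set of zero capacity**, and in particular for almost every $g$. This argument does not say where the lowest of them lies.

## 7. Solitons of finite range: the $\Lambda$ forces an exotic pole

More can be proved when the interaction ends at a radius $R$. Consider (3) with real coefficients $K>0$, $A\ge1$ and $\lambda$, smooth for $r\le R$. Assume a positive zero mode $z$ obeying (4). For $r>R$ let $K=A=1$, $\lambda=0$ and $z=C/2r^2$, and match $\psi$ and $K\psi'$ at $R$. The Skyrmion with its tail cut off at any radius is an example.

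Now $\sigma=0$, and the second-sheet poles are the zeros of $S$ on the physical sheet $k=i\kappa$. Let $m=\psi'/\psi$ just outside $R$. Matching to free waves gives

$$\tilde S\equiv e^{-2\kappa R}S=\frac{X-1}{X+1},\qquad X=\frac1{\kappa R}+\frac\kappa m .$$

By (5), $\operatorname{Im}(\omega/m)$ has the sign of $\operatorname{Im}\omega$. Since $\kappa/\omega\to\mp i$ in the upper and lower half-planes, $\tilde S$ is bounded at large $|\omega|$. It has modulus one on the cuts.

We can therefore use the factorization theorem for inner functions [17]. It represents $\tilde S$ as a Blaschke product over its zeros, divided by that over the bound states, times $e^{-2\kappa R'}$ with $R'\ge0$. No other singular factor occurs, since $\tilde S$ is analytic at every finite boundary point.

### 7.1 Massless kaons

Here $\kappa=-i\omega$, and the Blaschke factors are $(1-\omega/\bar\omega_n)/(1-\omega/\omega_n)$. Comparing the first two orders at $\omega=0$ with (15) gives

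$$\sum_n\frac{\Gamma_n}{|\omega_n|^2}=2(R-R')\le2R,\qquad\sum_n\frac{\Delta_n\Gamma_n}{|\omega_n|^4}=W_0 .$$

Some pole must then satisfy $\Delta_n/|\omega_n|^2\ge W_0/2R$. Hence, **at every coupling there is an exotic resonance in the disc whose diameter is the real segment $[0,\,2R/W_0]$**. In addition, (22) holds with the last bracket replaced by one.

### 7.2 Massive kaons

A $\Lambda$ bound state always exists. The quadratic form (5), taken over all $r$, is positive at $\omega=0$. It is negative at $\omega=-\mu$ for $\psi=1$, by (4) and $A\ge1$. The lowest eigenvalue of the corresponding operator therefore crosses zero in between.

The variable $\zeta=\sqrt{(\mu-\omega)/(\mu+\omega)}$ maps the physical sheet onto the right half-plane, with

$$\frac\omega\kappa=\frac{\zeta^{-1}-\zeta}2,\qquad\frac\mu\kappa=\frac{\zeta^{-1}+\zeta}2 .$$

The Blaschke factors are $(\zeta_n-\zeta)/(\bar\zeta_n+\zeta)$. We differentiate $\ln\tilde S$ at the thresholds $\zeta=0$ and $\zeta=\infty$, where $S=1+O(\kappa^3)$. The difference and the sum of the two results are

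$$\sum_n\operatorname{Re}\frac{\omega_n}{\kappa_n}=\sum_b\frac{\omega_b}{\kappa_b},\qquad\sum_n\operatorname{Re}\frac\mu{\kappa_n}-\sum_b\frac\mu{\kappa_b}\le2\mu R .\tag{24}$$

Suppose there is no bound state of strangeness $+1$. Between the thresholds write $\zeta=e^\tau$, so that $\omega=-\mu\tanh\tau$. The bound states lie at $0<\tau_1<\dots<\tau_J$, with the $\Lambda$ at $\tau_1$.

By (10), all residues of $S$ in $\omega$ are positive, while $S=1$ at threshold. So $S$ has a zero $\tau_j'$ in each interval $(\tau_j,\tau_{j+1})$, where $\tau_{J+1}=\infty$. Remove these $J$ zeros from the sums and mark what remains by a prime. Then (24) gives

$${\sum}'\operatorname{Re}\frac{\omega_n}{\kappa_n}=D\equiv\sum_j(\sinh\tau_j'-\sinh\tau_j),\qquad{\sum}'\operatorname{Re}\frac\mu{\kappa_n}<2\mu R .\tag{25}$$

It remains to bound $D$ from below. A real Blaschke factor has modulus $|\tanh\frac12(\tau-\tau_j')|$, and every primed factor has modulus at most one. Since $\tanh x/x$ decreases, the residue of $\tilde S$ at $\tau_1$, in the variable $\tau$, satisfies

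$$\mu\kappa_\Lambda Ge^{-2\kappa_\Lambda R}\le(\tau_1'-\tau_1)\prod_{j>1}\frac{\tau_j'-\tau_1}{\tau_j-\tau_1}\le\sum_j(\tau_j'-\tau_j).$$

The last step follows by induction, since the product of the first $j$ factors is at most $\tau_{j+1}-\tau_1$. Multiplying by $\cosh\tau_1=\mu/\kappa_\Lambda$, we obtain

$$D\ge\mu^2Ge^{-2\kappa_\Lambda R}.$$

The quantity $\operatorname{Re}(\omega/\kappa)$ has the sign of $\operatorname{Re}\omega$, so the poles with $\Delta_n>0$ contribute at least $D$ to (25). Furthermore, (25) shows that at least one pole satisfies

$$\frac{\operatorname{Re}(\omega_n/\kappa_n)}{\operatorname{Re}(\mu/\kappa_n)}=\frac{1-|\zeta_n|^2}{1+|\zeta_n|^2}>\varepsilon\equiv\frac{\mu G}{2R}\,e^{-2\kappa_\Lambda R}.$$

This inequality describes a disc in the $\omega$ plane. Thus, **at any coupling and kaon mass, either there is a bound state of strangeness $+1$, or there is a second-sheet pole in the disc whose diameter is $[\varepsilon\mu,\,\mu/\varepsilon]$**. The pole is an exotic resonance or, if real, an exotic virtual state. The disc is small enough to be informative when $\kappa_\Lambda R\lesssim1$.

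## 8. Conclusions

The width formula of Diakonov and Petrov has an exact counterpart at every Wess–Zumino strength and kaon mass, given by Eqs. (18) and (19). The coefficient that they found for one narrow resonance governs a sum over all poles. The only correction is an integral generated by the pion tail, which we have bounded explicitly in the chiral limit.

This restricts the ways in which $\Theta^+$ can become narrow. In the models covered by (22) or Section 7.1, at fixed $F_\pi$, $r_0$ and $\gamma N_c$, the weighted sum of exotic widths is bounded below. If the lowest exotic state is much narrower than this bound, other exotic poles must supply the remainder.

The existence of exotic poles no longer depends on a continuity argument. It is proved for the full Skyrme model at almost every coupling and any kaon mass, and at every coupling $\gamma N_ce^2\le55$ in the chiral limit.

Some questions remain open. We have not shown that the exceptional set of Section 6 is empty, so the single point $\gamma=1$, $e=5.45$ is not individually certified. We have located a pole only for finite range. With the full tail and realistic parameters, the position of the lowest pole and its connection to the rotational mode still rest on the numerical work of [7]. All our statements concern the leading order in $1/N_c$.
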